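\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\ra}{\longrightarrow}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Al}{\mathbb A^1}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\uX}{\underline{X}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Ql}{\mathbb Q^{log}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
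\newtheorem{example}[thm]{Example}

\begin{document}

\title{The Voevodsky motive of a log scheme via torus torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shuklin attached to every fs log scheme $X$ over a field a geometric
Voevodsky motive $[X]^{log}$, monoidal in $X$, whose Betti realization
computes the cohomology of the Kato--Nakayama space. We give a short proof
of this theorem. The motive is obtained by sheafifying the cohomology of a
trivial torus torsor, and its properties are read off from the stalks.
We also recover the applications to tubular neighborhoods and limit motives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field. A \textit{log scheme} $X$ over $k$ is a $k$-scheme $\uX$
with an \'etale sheaf of commutative monoids $\mathcal M$ and a multiplicative
map $\mathcal M\to\cO$ which is bijective over $\cO^*$. Our log schemes are of
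finite type and are fine and saturated (fs), see \cite{Og}. For $k\subset\bC$,
Kato and Nakayama \cite{KN} constructed a topological space $X^{log}$ with a
proper map $\pi:X^{log}\to X^{an}$ whose fibers are compact tori. The
cohomology of this space is the log Betti cohomology of $X$.

Motives in log geometry have been studied by Howell \cite{Ho}, by Ito, Kato,
Nakayama and Usui \cite{IKNU} and by Park \cite{P1,P2}, among others.
Shuklin \cite{Sh} showed that log Betti cohomology is the realization of an
ordinary Voevodsky motive. Write $[S]\in DM_{gm}(k,\bQ)$ for the homological
motive of a scheme $S$. The purpose of this article is to give a simpler proof
of his theorem.

\begin{thm}[Shuklin]\label{main}
The functor $[-]$ extends to an $\infty$-functor
$$[-]^{log}:Sch^{Log}_{fs}/k\ra DM_{gm}(k,\bQ)$$
with the following properties.
\begin{enumerate}
\item It is symmetric monoidal for the Cartesian structure on the source.
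In particular every $[X]^{log}$ is an $\mathbb E_\infty$-coalgebra.
\item For $k\subset\bC$ there is a quasi-isomorphism, natural in $X$,
$$R_{Betti}([X]^{log})\simeq \mathrm{Sing}^*(X^{log},\bQ).$$
In particular $H^*(X^{log},\bQ)$ carries a functorial mixed Hodge structure.
\end{enumerate}
The functor factors through the category of fs virtual log schemes, and
\textup{(1)} and \textup{(2)} hold on that category too.
\end{thm}

\begin{example}\label{ex}
Let $X$ be a smooth scheme with the log structure of a normal crossing divisor
$D$. Put $X^*=X-D$, and give $D$ the induced log structure. Then
$$[X]^{log}\simeq[X^*],\qquad
[D]^{log}\simeq\mathrm{Cone}\bigl([\underline D]\oplus[X^*]\to[\uX]\bigr)[-1].$$
The last object is the motivic punctured tubular neighborhood of $D$.
\end{example}

These formulas are also from \cite{Sh}. We prove them in Section \ref{S6},
together with the comparison between the limit motive and Ayoub's nearby
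cycles. That comparison is proved in \cite[\S16]{Sh} under the
Beilinson--Soul\'e conjecture, which we do not need.

Let us describe the construction. Write $M=\mathcal M^{gr}$. A point of
$X^{log}$ over $x$ is a character $M_x\to S^1$ which extends the argument of
units. Replace $S^1$ by $\Gm$, and replace the stalk by the global sections.
The result is a scheme
$$T(X)=\{(x,\varphi)\mid \varphi\in\Hom(M(X),\Gm),\
\varphi(u)=u(x)\text{ for }u\in\cO^*(X)\}\overset{p}{\ra}\uX .$$
It is functorial in $X$ and is non-canonically isomorphic to
$\uX\times\Gm^n$. Its formation is not local on $X$. However, once $X$ is
replaced by a small neighborhood of $x$, the fiber over $x$ has the homotopy
type of $\pi^{-1}(x)$. So we sheafify the motivic algebras $p_*\bQ$, call the
result $\Ql_X$, and put
$$[X]^{log}:=(f_*\Ql_X)^\vee,\qquad f:\uX\to\Spec k .$$
Sheafification preserves stalks (Proposition \ref{sheafify}). This reduces
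each assertion of the theorem to the case of a torus.

In \cite{Sh} the algebra $\Ql_X$ is a colimit of symmetric powers of a motivic
exponential complex. The proof there develops free $\mathbb E_\infty$-algebras
on pointed objects (\S4), a formula for $R\pi_*\bQ$ (\S5), and an extension of
log structures to the smooth site (\S6, Appendix A). It then computes the Betti
realization of that extension (\S8). Example \ref{ex} is deduced from
logarithmic $h$-descent and logarithmic motivic cohomology (\S\S9--13). None
of these steps occurs here. From motivic theory we quote only standard facts
about ordinary schemes. The deep ones (constructibility, the K\"unneth formula
and Ayoub's theorem on Betti realization) are quoted in \cite{Sh} as well.
Park's six operations for log schemes give another candidate for the motive,
which he expects to agree with Shuklin's \cite[\S1.1]{P2}. We do not use them.

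We keep two ideas of \cite{Sh}: the motive is dual to the direct image of an
algebra on $\uX$, and monoidality is deduced from the fact that the tensor
product of algebras is their coproduct. Virtual log schemes are due to Howell
\cite{Ho}. The fiber of $T$ at $x$, taken on a small neighborhood, is the space
of virtual points over $x$ studied by Dupont, Panzer and Pym \cite{DPP}. The
proof of Proposition \ref{sheafify} adapts the classical argument with
skyscraper sheaves. In Section \ref{S7} we check that our functor is the one
constructed in \cite{Sh}. This is the only place where results of that paper
are used.

\section{The torus torsor of a virtual log scheme}

\subsection*{Virtual log schemes}
An \textit{fs virtual log scheme} $X$ is a scheme $\uX$ of finite type over $k$
with an inclusion $\cO^*\hookrightarrow M_X$ of \'etale sheaves of abelian
groups such that $\oM_X=M_X/\cO^*$ is constructible and torsion-free. That is,
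$\uX$ is a finite union of irreducible locally closed subsets, called
\textit{strata}, on each of which $\oM_X$ is \'etale locally isomorphic to some
$\bZ^n$. A morphism $h:X\to Y$ is a morphism of schemes with a homomorphism
$h^{-1}M_Y\to M_X$ extending the pullback of units. We obtain an essentially
small category $\cV$. An ordinary scheme is an object of $\cV$ with $M=\cO^*$.

A scheme $g:W\to\uX$ of finite type carries the \textit{induced structure}
$g^{-1}M_X\oplus_{g^{-1}\cO^*}\cO_W^*$, for which $\oM_W=g^{-1}\oM_X$. A
morphism is \textit{strict} if its source has the induced structure. Subschemes
of $X$ and \'etale $X$-schemes are always given this structure.

The final object of $\cV$ is $\Spec k$. The product $X\times Y$ is
$\uX\times\underline Y$ with the pushout over $\cO^*$ of the two induced
structures. So at geometric points
\begin{equation}\label{prod}
\oM_{X\times Y,(x,y)}=\oM_{X,x}\oplus\oM_{Y,y}.
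\end{equation}
The \textit{log point} is $pt_{log}=(\Spec k,\cO^*\oplus\bZ)$. A morphism
$X\to pt_{log}$ is the same as an element of $M(X)$.

For an fs log scheme the sheaf $\mathcal M^{gr}/\cO^*$ is constructible and
torsion-free \cite[\S\S I.1.3, II.2.5]{Og}. Hence group completion is a functor
$Sch^{Log}_{fs}/k\to\cV$. It preserves finite products, because charts $P$ and
$Q$ of two factors give the chart $P\oplus Q$ of their product. It is therefore
enough to prove Theorem \ref{main} on $\cV$.

\subsection*{Small neighborhoods}
Put $\Lambda_X=M(X)/\cO^*(X)$. This is a subgroup of $\oM(X)$.

\begin{defn}
We call $X$ \textit{small} at a geometric point $x$ if
$\Lambda_X\to\oM_{X,x}$ is bijective. We call $X$ \textit{split} if $\uX$ is
connected and $X\simeq\uX\times pt_{log}^n$ over $\uX$ for some $n$.
\end{defn}

Split objects and ordinary schemes are small at every point.

\begin{lem}\label{small}
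Let $X\in\cV$.
\begin{enumerate}[(a)]
\item The group $\Lambda_X$ is free of finite rank.
\item Every \'etale neighborhood of a geometric point $x$ is refined by one
which is small at $x$.
\item If $X$ is not empty, there are a non-empty open $V\subset X$ and a finite
\'etale surjection $V'\to V$ with $V'$ affine and split.
\item There are finitely many jointly surjective strict morphisms $Y_i\to X$
with $Y_i$ affine and split.
\end{enumerate}
\end{lem}

\begin{proof}
A section of $\oM$ which vanishes at one geometric point of a stratum vanishes
on that stratum. So $\Lambda_X$ embeds in a finite product of stalks, which
gives (a).

For (b), refine the neighborhood $U$ until $\Lambda_U\to\oM_x$ is onto. Then
remove from $U$ those closures of strata which do not contain $x$. Now every
open neighborhood of $x$ meets every remaining stratum. So a section of $\oM$
with zero germ at $x$ is zero.

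For (c), note that $\oM$ is locally constant near a generic point of $X$.
Choose an irreducible affine \'etale $W\to X$ on which $\oM\simeq\bZ^n$ and the
basis lifts to $M(W)$. This map is finite over some non-empty affine open
subset $V$ of its image. Let $V'$ be the preimage of $V$. Finally, (d) follows
from (c) by noetherian induction.
\end{proof}

\subsection*{The torsor}
Let $p:T(X)\to\uX$ be the scheme whose points over $g:W\to\uX$ are the
homomorphisms
$$\varphi:M(X)\ra\cO^*(W)\quad\text{with}\quad
\varphi(u)=g^*u\ \text{ for all }u\in\cO^*(X).$$
It is a torsor under the torus $\Hom(\Lambda_X,\Gm)$. Lifting a basis of
$\Lambda_X$ to $M(X)$ identifies it with $\uX\times\Gm^n$. For $h:X\to Y$,
composition with $M(Y)\to M(X)$ gives a map $T(h):T(X)\to T(Y)$ over $h$. It is
equivariant for the homomorphism of tori dual to $\Lambda_Y\to\Lambda_X$. Thus
$T$ is a functor from $\cV$ to schemes, and $p$ is a natural transformation.

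\section{Sheafification of motivic algebras}

\subsection*{Motivic sheaves}
For a noetherian $k$-scheme $S$ of finite dimension let
$DA(S)=DA_{et}(S,\bQ)$ be the $\infty$-category of \'etale motivic sheaves,
with unit $\bQ$. The rule $S\mapsto DA(S)$, $g\mapsto g^*$ is a functor to
presentably symmetric monoidal stable $\infty$-categories. We write $g_*$ for
the right adjoint of $g^*$; all functors are derived. We use the following
facts.

\begin{enumerate}
\item[(M1)] (\cite{Ay07}, \cite{CD}.) For smooth $g$ the functor $g^*$ has a
left adjoint $g_\#$, which satisfies base change and the projection formula.
Hence $g^*$ preserves limits and commutes with all direct images. The inverse
image along $S\times\Al\to S$ is fully faithful. For a closed immersion $i$
with open complement $j$ there is an exact triangle
$j_\#j^*\to\mathrm{id}\to i_*i^*$. For a finite \'etale surjection $v$, every
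$A$ is a direct summand of $v_*v^*A$.

\item[(M2)] (\cite[Lemma A.6]{AHP}.) A morphism in $DA(S)$ is invertible if its
inverse image at every geometric point is invertible.

\item[(M3)] (\cite[\S\S4.2, 4.4, 15.2, 16]{CD}.) The \textit{constructible}
objects form the thick subcategory generated by the $g_\#\bQ(n)$ with $g$
smooth of finite type. On schemes of finite type over $k$ they are preserved by
inverse images, by direct images and by $j_\#$. Over $\Spec k$ they are
dualizable and form $DM_{gm}(k,\bQ)$. The motive of $f:S\to\Spec k$ is
$[S]=(f_*\bQ)^\vee$.

\item[(M4)] (\cite[Corollary 3.1.12]{Ci}, \cite{JY}.) For morphisms $g,g'$ of
schemes of finite type over $k$ and constructible $A,A'$, the canonical map
$g_*A\boxtimes g'_*A'\to(g\times g')_*(A\boxtimes A')$ is invertible.
\end{enumerate}

Where a reference assumes that the schemes are separated or quasi-projective,
the general case follows by Mayer--Vietoris for finite affine covers. The
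letter $f$ always denotes a structure morphism to $\Spec k$.

For $p:S\times\Gm^n\to S$ the object
$p_\#\bQ=(\bQ\oplus\bQ(1)[1])^{\otimes n}$ is dualizable, and its dual is
\begin{equation}\label{torus}
p_*\bQ\simeq(\bQ\oplus\bQ(-1)[-1])^{\otimes n}.
\end{equation}
So $p_*\bQ$ is constructible, commutes with arbitrary base change, and turns
products of such $S$-schemes into tensor products.

\subsection*{Presheaves of algebras}
Let $\cA(S)$ be the presentable $\infty$-category of
$\mathbb E_\infty$-algebras in $DA(S)$. Its limits, and the functors $g^*$ and
$g_*$, are computed on underlying objects.

For a functor $E$ from $\cV$ to schemes, let $\cP(E)$ be the $\infty$-category
of sections of the cocartesian fibration over $\cV^{op}$ classified by
$X\mapsto\cA(E(X))$. Write $\cP$ for the case $E(X)=\uX$. Thus a
\textit{presheaf} $F\in\cP$ is a coherent system of algebras
$F_X\in\cA(\uX)$ with transition maps
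$$h^*F_Y\ra F_X,\qquad h:X\to Y.$$
A map of cocartesian fibrations which has fiberwise right adjoints has a
relative right adjoint, by the dual of \cite[Proposition 7.3.2.6]{HA}. So it
induces an adjunction on sections, computed objectwise. In particular a natural
transformation $q:E'\to E$ gives an objectwise direct image
$q_*:\cP(E')\to\cP(E)$. This produces a presheaf
$$p_*\bQ\in\cP$$
from the unit of $\cP(T)$. It also produces an $\infty$-functor
$f_*F:\cV^{op}\to\cA(k)$ from every $F\in\cP$.

\begin{defn}
A presheaf $F$ is a \textit{sheaf} if its transition maps along strict \'etale
morphisms are invertible. The \textit{stalk} of a presheaf $F$ at a geometric
point $x:\Spec\Omega\to\uX$ of $X$ is
$$F_x=\colim_U x^*F_U\in\cA(\Omega),$$
where $U$ runs over the \'etale neighborhoods of $x$ in $X$.
\end{defn}

For a sheaf this filtered system is constant, so $F_x=x^*F_X$.

\begin{prop}\label{sheafify}
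The inclusion of sheaves in $\cP$ has a left adjoint $a$. The unit $F\to aF$
is invertible on all stalks.
\end{prop}

\begin{proof}
The category $\cP$ is presentable \cite[Proposition 5.5.3.17]{HTT}, and its
limits and colimits are objectwise. The category of sheaves is the fiber
product of
$$\cP\ra\prod_{u}\mathrm{Fun}(\Delta^1,\cA(\underline U))
\longleftarrow\prod_u\cA(\underline U).$$
Here $u:U\to X$ runs over the strict \'etale morphisms, the first functor takes
the transition maps $u^*F_X\to F_U$, and the second takes identity maps. Both
functors preserve limits and colimits, by (M1). So they are right adjoints, and
$a$ exists by \cite[Theorem 5.5.3.18]{HTT}.

Fix $X$ and $x$. We compute the right adjoint of the stalk functor. The right
adjoint of $F\mapsto F_U$ is the relative right Kan extension. It sends $A$ to
the presheaf $Y\mapsto\prod_{h:U\to Y}h_*A$. Hence the right adjoint of
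$F\mapsto F_x$ sends $C\in\cA(\Omega)$ to the \textit{skyscraper}
$$C^x:\ Y\longmapsto\lim_U\prod_{h:U\to Y}(hx)_*C=\prod_{\gamma}(\gamma x)_*C,$$
where $\gamma$ runs over the set of germs $\colim_U\Hom_\cV(U,Y)$.

We claim that $C^x$ is a sheaf. Let $u:Y'\to Y$ be strict and \'etale. Since
$u^*$ commutes with products, the transition map of $C^x$ along $u$ is the
product over $\gamma$ of the maps
\begin{equation}\label{sky}
u^*(\gamma x)_*C\ra\prod_{u\gamma'=\gamma}(\gamma'x)_*C .
\end{equation}
As $u$ is strict and \'etale, the lifts $\gamma'$ of the germ $\gamma$
correspond bijectively to the lifts of the geometric point $\gamma x$. The
scheme $\underline Y'\times_{\underline Y}\Spec\Omega$ is the disjoint union
of these lifts. So \eqref{sky} is the smooth base change isomorphism, and the
claim follows.

Now for every $C$ we have
$$\Map((aF)_x,C)=\Map(aF,C^x)=\Map(F,C^x)=\Map(F_x,C),$$
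and the Yoneda lemma finishes the proof.
\end{proof}

\section{The motive of a log scheme}

\begin{defn}
Put $\Ql=a(p_*\bQ)$, and let $\eta:p_*\bQ\to\Ql$ be the canonical map.
\end{defn}

\begin{prop}\label{basic}
\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is small at $x$, then $x^*\eta_X$ is invertible. In particular
$\Ql_X=p_*\bQ$ if $X$ is split, and $\Ql_X=\bQ$ if $X$ is an ordinary scheme.
\item If $h:X\to Y$ is strict, then $h^*\Ql_Y\to\Ql_X$ is invertible.
\item The map $\Ql_X\boxtimes\Ql_Y\to\Ql_{X\times Y}$ induced by the two
projections is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
For an $\Omega$-scheme $W$ let $H(W)\in\cA(\Omega)$ be the direct image of
$\bQ$. Since \eqref{torus} commutes with base change, we have
$x^*p_*\bQ=H(T(X)_x)$, naturally in $(X,x)$. We use repeatedly that a map of
torsors which is equivariant for an isomorphism of tori is an isomorphism.

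(a) The small neighborhoods $U$ of $x$ are cofinal by Lemma \ref{small}(b). For
each of them $\Lambda_X\to\Lambda_U$ is bijective, so $T(U)_x\simeq T(X)_x$.
Hence the stalk of the presheaf $p_*\bQ$ at $x$ is $H(T(X)_x)$, and $x^*\eta_X$
is the stalk of $\eta$. It is invertible by Proposition \ref{sheafify}. The
second assertion follows from (M2).

(b) By (M2) we may check at a geometric point $x$. Since $\Ql$ is a sheaf, we
may replace $Y$ by a small neighborhood of $hx$, and then $X$ by a small
neighborhood of $x$ which maps to it. By (a) the map becomes
$H(T(Y)_{hx})\to H(T(X)_x)$. It is invertible because
$\Lambda_Y\to\Lambda_X$ is now the bijection $\oM_{Y,hx}\to\oM_{X,x}$.

(c) We check at a geometric point $z=(x,y)$, and may assume $X$ small at $x$
and $Y$ small at $y$. Let $U$ be a small neighborhood of $z$. By (a) the map
becomes
$$H(T(X)_x)\otimes H(T(Y)_y)\ra H(T(U)_z).$$
By \eqref{prod} we have $\Lambda_U=\Lambda_X\oplus\Lambda_Y$. So
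$T(U)_z\simeq T(X)_x\times T(Y)_y$, and \eqref{torus} applies.
\end{proof}

\subsection*{Constructibility}

\begin{prop}\label{constr}
The motivic sheaf $\Ql_X$ is constructible.
\end{prop}

\begin{proof}
We use noetherian induction. Take $j:V\hookrightarrow X$ and $v:V'\to V$ as in
Lemma \ref{small}(c), and let $i:Z\hookrightarrow X$ be the complement of $V$.
The object $j^*\Ql_X$ is a direct summand of $v_*\Ql_{V'}=v_*p_*\bQ$, so it is
constructible by (M3). The object $i^*\Ql_X=\Ql_Z$ is constructible by
induction. Now apply the triangle $j_\#j^*\to\mathrm{id}\to i_*i^*$.
\end{proof}

By (M3) the object $f_*\Ql_X$ lies in $DM_{gm}(k,\bQ)$. So we obtain an
$\infty$-functor
$$[-]^{log}:\cV\ra DM_{gm}(k,\bQ),\qquad [X]^{log}:=(f_*\Ql_X)^\vee .$$
The unit $\bQ\to\Ql$ gives a natural map $[X]^{log}\to[\uX]$. It is invertible
for ordinary schemes by Proposition \ref{basic}(a). Thus $[-]^{log}$ extends
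$[-]$.

\subsection*{Monoidality}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The coproduct in $\cA(k)$ is the tensor product, and the forgetful functor
$\cA(k)\to DA(k)$ is symmetric monoidal for it
\cite[Example 3.2.4.4, Proposition 3.2.4.7]{HA}. The functor
$f_*\Ql:\cV^{op}\to\cA(k)$ sends $\Spec k$ to $\bQ$. The map of algebras
induced by the projections of $X\times Y$ factors as
$$f_*\Ql_X\otimes f_*\Ql_Y\ra f_*(\Ql_X\boxtimes\Ql_Y)\ra f_*\Ql_{X\times Y}.$$
The first arrow is invertible by (M4), and the second by Proposition
\ref{basic}(c). So $f_*\Ql$ preserves finite coproducts, and is therefore
symmetric monoidal by the dual of \cite[Corollary 2.4.1.9]{HA}. It remains to
compose with the forgetful functor and with duality, which is symmetric
monoidal on dualizable objects.
\end{proof}

\section{Betti realization}

Let $k\subset\bC$, and write $S^{an}=S(\bC)$. For a topological space $Z$ let
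$D(Z)$ be the derived $\infty$-category of sheaves of $\bQ$-vector spaces. We
need one more fact about ordinary schemes.

\begin{enumerate}
\item[(M5)] (\cite{Ay10}, especially Theorem 3.19; see also \cite{Tu} for the
$\infty$-categorical form.) There are colimit-preserving symmetric monoidal
functors $B:DA(S)\to D(S^{an})$, natural for inverse images. They commute with
$g_\#$ for smooth $g$, and with all direct images on constructible objects.
\end{enumerate}

The contravariant realization in Theorem \ref{main} is
$R_{Betti}(N)=B(N^\vee)$.

\subsection*{The Kato--Nakayama space}
For $X\in\cV$, a point of $X^{log}$ is a pair $(x,\varphi)$. Here
$x\in X^{an}$, and $\varphi:M_{X,x}\to S^1$ is a homomorphism with
$\varphi(u)=u(x)/|u(x)|$ for all units $u$. \'Etale maps are local
homeomorphisms on complex points. So a germ $m\in M_{X,x}$ defines a function
$\varphi\mapsto\varphi(m)$ over a neighborhood of $x$ in $X^{an}$. We give
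$X^{log}$ the coarsest topology for which these functions and the projection
$\pi$ are continuous. For an fs log scheme this is the space of \cite{KN},
since the analytic sheaf $\mathcal M^{gr}$ is generated by the algebraic one
and the holomorphic units.

\begin{lem}\label{KN}
The map $\pi$ is proper and separated. For strict $h:Y\to X$ we have
$Y^{log}=X^{log}\times_{X^{an}}Y^{an}$, and $h^*\pi_*\bQ\to\pi_*\bQ$ is
invertible.
\end{lem}

\begin{proof}
Take an ultrafilter on $X^{log}$ whose image converges to $x$. For
$m\in M_{X,x}$ the function $\varphi(m)$ has a limit $\varphi_0(m)\in S^1$
along it. Then $(x,\varphi_0)$ is a point of $X^{log}$, and it is the unique
limit of the ultrafilter over $x$. This proves the first assertion.

For strict $h$ the stalk $M_{Y,y}$ is the pushout of $M_{X,hy}$ and
$\cO^*_{Y,y}$ over $\cO^*_{X,hy}$. So the square is Cartesian in sets. The
topologies agree because every germ of $M_Y$ is a unit times a germ of $M_X$.
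The last assertion is proper base change.
\end{proof}

Let $K(X)$ be defined like $X^{log}$, with $M(X)$ in place of $M_{X,x}$ and
$\cO^*(X)$ in place of $\cO^*_{X,x}$. There are maps over $X^{an}$, natural
in $X$,
\begin{equation}\label{zigzag}
X^{log}\overset{r}{\ra}K(X)\overset{\arg}{\longleftarrow}T(X)^{an},
\qquad r(\varphi)=\varphi|_{M(X)},\quad \arg(\varphi)=\varphi/|\varphi| .
\end{equation}
After lifting a basis of $\Lambda_X$, the map $\arg$ becomes the retraction
$X^{an}\times(\bC^*)^n\to X^{an}\times(S^1)^n$. So it is a homotopy equivalence
over $X^{an}$. The map $r$ is a homeomorphism if $X$ is split.

\subsection*{The comparison}

\begin{thm}\label{betti}
There is an isomorphism of $\mathbb E_\infty$-algebras
$B(\Ql_X)\simeq\pi_*\bQ$, natural in $X\in\cV$.
\end{thm}

\begin{proof}
Define $\cP^{an}$ like $\cP$, with $D(X^{an})$ in place of $DA(\uX)$. As in
Section 3, the functor $B:\cP\to\cP^{an}$ has an objectwise right adjoint $B'$.
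Write $\kappa:K(X)\to X^{an}$ for the projection. Then (M5) and \eqref{zigzag}
give a morphism in $\cP^{an}$
$$\beta_0:\ B(p_*\bQ)\overset{\sim}{\ra}p^{an}_*\bQ
\overset{\sim}{\longleftarrow}\kappa_*\bQ\ra\pi_*\bQ .$$
For \'etale $u$ the functor $B$ commutes with $u_\#$, so $B'$ commutes with
$u^*$. Hence $B'(\pi_*\bQ)$ is a sheaf by Lemma \ref{KN}. Therefore the adjoint
$p_*\bQ\to B'(\pi_*\bQ)$ of $\beta_0$ factors through $\eta$, and we obtain
$$\beta:B(\Ql)\ra\pi_*\bQ\quad\text{with}\quad\beta\circ B(\eta)\simeq\beta_0 .$$

If $X$ is split, then $\eta_X$ and $\beta_{0,X}$ are invertible, and so is
$\beta_X$. For general $X$ take $h_i:Y_i\to X$ as in Lemma \ref{small}(d). By
Proposition \ref{basic}(b) and Lemma \ref{KN} we have
$h_i^*\beta_X\simeq\beta_{Y_i}$. The images of the $Y_i^{an}$ cover $X^{an}$,
so $\beta_X$ is invertible at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
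By Proposition \ref{constr}, (M5) and Theorem \ref{betti},
$$R_{Betti}([X]^{log})=B(f_*\Ql_X)\simeq R\Gamma(X^{an},\pi_*\bQ)
=R\Gamma(X^{log},\bQ).$$
The space $X^{log}$ is locally homeomorphic to a semialgebraic set. For an fs
log scheme this is clear, because a chart $P$ identifies it locally with
$X^{an}\times_{\Hom(P,\bC)}\Hom(P,\mathbb R_{\geq0}\times S^1)$. For the other
objects of $\cV$ see Appendix \ref{A}. So $X^{log}$ is locally contractible
\cite[\S9.3]{BCR}. For such a space the complex $R\Gamma(-,\bQ)$ is naturally
quasi-isomorphic to the singular cochains \cite{Pe}. The mixed Hodge structure
comes from the Hodge realization, which lifts $B$ \cite{Tu}.
\end{proof}

\section{Tubular neighborhoods and limit motives}\label{S6}

\subsection*{Normal crossing divisors}
Let $X$ be as in Example \ref{ex}, with inclusions $j:X^*\hookrightarrow X$ and
$i:D\hookrightarrow X$. Write $\Al_{log}$ for the line with the log structure
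of the origin. \'Etale locally $X$ has a strict smooth map to some
$(\Al_{log})^r$.

\begin{prop}\label{ncd}
The map $\Ql_X\to j_*\Ql_{X^*}=j_*\bQ$ is invertible.
\end{prop}

\begin{proof}
By smooth base change and Proposition \ref{basic}(b) we may assume
$X=(\Al_{log})^r$. By (M4) and Proposition \ref{basic}(c) we may assume $r=1$.
It remains to check at the origin. There $X$ is small, $T(X)=\Al\times\Gm$, and
$T(j)$ is the map $t\mapsto(t,t)$. By Proposition \ref{basic}(a) we must show
that the lower arrow in the following square is invertible:
$$\begin{tikzcd}
f_*p_*\bQ\arrow[r,"T(j)^*"]\arrow[d]&f_*j_*\bQ\arrow[d]\\
i^*p_*\bQ\arrow[r,"T(j)^*"]&i^*j_*\bQ .
\end{tikzcd}$$
The upper arrow is invertible because $T(j)$ is a section of
$\Al\times\Gm\to\Gm$. The fiber of $f_*A\to i^*A$ is $f_*j_\#j^*A$. For $A=\bQ$
homotopy invariance gives $f_*j_\#\bQ=0$. For $A=p_*\bQ$ and $A=j_*\bQ$ the
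object $j^*A$ is a finite sum of twists and shifts of $\bQ$. So both vertical
arrows are invertible.
\end{proof}

Applying $f_*$ and dualizing gives $[X^*]\simeq[X]^{log}$. Next, the cone of
$\bQ\to\Ql_X$ is supported on $D$. So it is also the cone of
$i_*\bQ\to i_*\Ql_D$. This gives an exact triangle
$$[D]^{log}\ra[\underline D]\oplus[X]^{log}\ra[\uX],$$
and completes the proof of Example \ref{ex}.

\subsection*{Nearby cycles}
Let $g:X\to C$ be a proper semi-stable degeneration over a smooth curve, with
special fiber $D$ over $s\in C(k)$. Let $t$ be a local parameter at $s$. Shrink
$C$ so that $t$ is regular and vanishes only at $s$, and put $\phi=t\circ g$.
The element $\phi\in M(X)$ is a morphism $X\to pt_{log}$. It makes $\Ql_X$ and
$\Ql_D$ algebras over (the inverse images of)
$$R:=\Ql_{pt_{log}}=[\Gm]^\vee .$$
The point $1\in\Gm$ gives a map $R\to\bQ$. Following \cite{Sh}, the
\textit{limit motive} is $\mathrm{LM}=f_*\Ql_D\otimes_R\bQ$.

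Let $\theta:X^*\times\Gm^\bullet\to X^*$ be the cosimplicial $X^*$-scheme given
by the cobar construction on
$X^*\overset{\phi}{\to}\Gm\overset{1}{\leftarrow}\Spec k$. Ayoub's unipotent
nearby cycles are $\Upsilon_\phi(A)=|i^*j_*\theta_*\theta^*A|$. They commute
with proper direct images \cite[Chapter 3]{Ay07}.

\begin{prop}
There are canonical isomorphisms $\Ql_D\otimes_R\bQ\simeq\Upsilon_\phi(\bQ)$
and $\mathrm{LM}\simeq\Upsilon_t(g_*\bQ|_{C-s})$.
\end{prop}

\begin{proof}
By \eqref{torus} the simplicial algebra $\theta_*\bQ$ is the bar construction
$\mathrm{Bar}(\bQ_{X^*},R,\bQ)$, where $R$ acts on $\bQ_{X^*}$ through $\phi$.
As $R=\bQ\oplus\bQ(-1)[-1]$, direct images commute with $-\otimes R$. Hence
$\Upsilon_\phi(\bQ)=i^*j_*\bQ\otimes_R\bQ$, as in \cite[\S16]{Sh}.

Proposition \ref{ncd} gives $\Ql_D\simeq i^*j_*\bQ$. This isomorphism respects
the $R$-algebra structures, because $\eta$ is natural and $T$ sends the
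morphism $X^*\to pt_{log}$ to $\phi:X^*\to\Gm$. This proves the first claim.
For the second, apply $f_*$, which commutes with colimits since $D$ is proper.
\end{proof}

\section{Relation with Shuklin's construction}\label{S7}

\begin{prop}\label{unique}
Suppose that $G\in\cP$ has the following properties.
\begin{enumerate}[(i)]
\item Its transition maps along strict morphisms are invertible, and
$G_{\Spec k}=\bQ$.
\item For every scheme $S$ and every $n$, the morphism
$S\times\Gm^n\to S\times pt_{log}^n$ given by the coordinates induces an
isomorphism $G_{S\times pt^n_{log}}\to p_*\bQ$.
\end{enumerate}
Then $G$ is canonically isomorphic to $\Ql$.
\end{prop}

\begin{proof}
Let $X'$ be $\uX$ with the structure $\cO^*\oplus_{\cO^*(X)}M(X)$, where the
two groups are regarded as constant sheaves. Then
$X'\simeq\uX\times pt_{log}^n$. Regard $T(X)$ as an ordinary scheme. There are
natural morphisms $X\to X'\leftarrow T(X)$ in $\cV$, the second given by the
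universal homomorphism $\varphi$. By (ii) they give a map of presheaves
$$p_*\bQ\overset{\sim}{\longleftarrow}G_{X'}\ra G_X .$$
By (i) it factors through a map $\Ql\to G$. This map is invertible for split
$X$, since then $X=X'$. It is invertible in general by Lemma \ref{small}(d),
Proposition \ref{basic}(b), (i) and (M2).
\end{proof}

Shuklin's algebra $G_X$ is the free algebra on a pointed object
$\bQ\to\mathrm{M^{gr}}(-1)[-1]$. It satisfies (i) by \cite[\S\S6--7]{Sh}. For
$X=S\times pt^n_{log}$ we have $\mathrm{M^{gr}}=\bQ(1)[1]\oplus\bQ^n$. So $G_X$
is the free algebra on $n$ copies of $\bQ(-1)[-1]$, which is
$(\bQ\oplus\bQ(-1)[-1])^{\otimes n}$. The map in (ii) sends the generators to
the classes of the coordinates of $\Gm^n$, so it is invertible by
\eqref{torus}. Thus the two definitions of $[X]^{log}$ agree.

\appendix
\section{Local structure of a virtual Kato--Nakayama space}\label{A}

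This appendix is needed only to pass from sheaf cohomology to singular
cohomology for virtual log schemes which do not come from log schemes.

\begin{lem}
If $X\in\cV$ is affine, then $X^{log}$ is homeomorphic to a semialgebraic set.
\end{lem}

\begin{proof}
The constructible sheaf $\oM_X$ is a quotient of $u_!\bZ$ for some \'etale
$u:U\to X$ of finite type \cite[IX, 2.7]{SGA4}. After refining $U$, we may
assume that $U$ is affine and that the corresponding section lifts to
$m\in M(U)$. So the germs $m_y$ with $y\in u^{-1}(x)$ generate $\oM_{X,x}$ for
each $x\in X^{an}$. Embed $U$ as a closed subscheme of $\mathbb A^N$, and let
$d$ bound the size of the fibers of $u$. For each monomial $\mu$ of degree at
most $d$ in $N$ variables put
$$e_\mu(x,\varphi)=\sum_{y\in u^{-1}(x)}
\frac{\mu(y)\,\varphi(m_y)}{(1+|y|)^{d+1}} .$$

The function $e_\mu$ is continuous on $X^{log}$. Indeed, fix $x_0$ and
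$\rho>0$. By compactness, for $x$ near $x_0$ every $y\in u^{-1}(x)$ with
$|y|\leq\rho$ lies on one of the local sections of $u$ through $u^{-1}(x_0)$.
These sections contribute a continuous function, and the other terms contribute
at most $d/(1+\rho)$.

By polynomial interpolation, $x$ and the numbers $e_\mu(x,\varphi)$ determine
all the $\varphi(m_y)$, and hence $\varphi$. So $(\pi,(e_\mu)_\mu)$ is
injective. It is proper because $\pi$ is, so it is a homeomorphism onto its
image.

Take $Y_i\to X$ as in Lemma \ref{small}(d). By Lemma \ref{KN} the images of the
spaces $Y_i^{log}=Y_i^{an}\times(S^1)^{n_i}$ cover $X^{log}$. On each connected
component of $U\times_XY_i$ the section $m$ is a unit times a fixed element of
$\bZ^{n_i}$. So $e_\mu$ pulls back to a semialgebraic function on $Y_i^{log}$.
Hence the image of $X^{log}$ is a finite union of semialgebraic sets.
\end{proof}

\end{document}
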